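# A short proof that ortho-geodesic stretch maps are Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvajales, Dai, Pozzetti and Wienhard constructed stretch maps between convex real projective surfaces and proved that they are $K$-Lipschitz for the triangular metric. We show that on each triangle their map is given by one formula, which is order-preserving and homogeneous of degree $K$ on the positive cone of $\mathbb R^3$. The Lipschitz bound follows at once. We also recover their estimates for triangular length, Hilbert length and entropy from a telescoping sum, with explicit constants.

## 1. Known results and what is new

Thurston [T] constructed $K$-Lipschitz maps between hyperbolic surfaces whose shear coordinates differ by a factor $K\ge1$. Carvajales, Dai, Pozzetti and Wienhard [CDPW] extended this to convex projective surfaces with boundary. They use the coordinates of Fock and Goncharov [FG] and a decomposition of ideal triangles due to Wienhard and Zhang [WZ]. Their main theorem [CDPW, Theorems 1.1, 1.2 and 6.9] says that the resulting *ortho-geodesic stretch map* has Lipschitz constant $K$ for the *triangular distance*.

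Their proof, the only one I know, is infinitesimal. It cuts each triangle into seven regions on which the map is smooth and reduces to the vertices of the hexagonal Finsler unit ball. It then bounds the derivative in those directions by synthetic arguments with nested cross ratios [CDPW, Lemmas 4.3 and 6.4, Proposition 6.10, Claim 6.11]. Their length estimates, inspired by Parreau [P], need in addition an inductive distance estimate [CDPW, §5] and a limit along a stretch path.

This note contains two new arguments.

1. **A closed formula for the same map**, equation (4) below. It replaces the infinitesimal analysis by checking the signs of three partial derivatives of one scalar function. It also extends the map to the whole outer triangle.
2. **A telescoping proof of the length estimates.** It does not use the stretch map, and its lower bound needs no shifting hypothesis.

That order-preserving maps homogeneous of degree $K$ are $K$-Lipschitz for Hilbert's metric is a classical principle from the work of Birkhoff and Bushell [Bi, Bu]; see [LN, §2]. Its one-line proof is included. We take only definitions from [CDPW]. Their comparison with Parreau's complex and their hyperbolic appendix are separate results, not treated here.

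## 2. Definitions and statements

A *flag* $F=(p,l)$ is a point on a line of $\mathbb{RP}^2$. We represent points by vectors and lines by linear forms, and put
$$C(l,p,q,l')=\frac{l(q)\,l'(p)}{l(p)\,l'(q)}.$$
A triple of pairwise transverse flags $F_k=(p_k,l_k)$, $k\in\mathbb Z/3$, is *positive* if its triple ratio is positive. We then write the triple ratio as
$$e^{\tau}=\frac{l_1(p_2)\,l_2(p_3)\,l_3(p_1)}{l_1(p_3)\,l_2(p_1)\,l_3(p_2)}.$$
The points $p_k$ span an *ideal triangle* $T$, with sides included and vertices removed. It is inscribed in an open *outer triangle* $T^{\rm ext}$ bounded by the lines $l_k$. *Side $k$* of $T$ is the side opposite $p_k$. Let $d_T$ be the Hilbert metric of $T^{\rm ext}$, normalized without a factor $\frac12$.

**Triangulated domains.** Throughout, $\Omega$ is one of the following:

- the triangulated ideal polygon of a positive $n$-tuple of flags;
- the developing image $\Omega_\rho$ of a convex projective structure $\rho$ on a compact oriented surface $S$ with nonempty boundary and $\chi(S)<0$. Here an ideal triangulation is fixed, and $\rho$ is framed by the orientation of $S$ as in [CDPW].

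We use the standard description of these objects [FG, Theorems 2.2 and 2.5]. The convex set $\Omega$ is tiled by ideal triangles of positive triples, coherently oriented, and lies in every outer triangle. The dual graph is a tree, and adjacent triangles share the flags at the ends of their common edge. In the surface case all of this is equivariant under $\Gamma=\pi_1(S)$, which acts freely and cocompactly on the tree.

The edge $E$ between $(F_1,F_2,F_3)$ and $(F_3,F_4,F_1)$ has two negative invariants, $\mathtt c_E=C(l_1,p_2,p_4,p_1p_3)$ and $\mathtt c_{\bar E}=C(l_3,p_4,p_2,p_1p_3)$. Put
$$\sigma_E=-\log(\mathtt c_E\mathtt c_{\bar E})=\log\frac{l_1(p_2)\,l_3(p_4)}{l_3(p_2)\,l_1(p_4)}.$$
A domain $\Omega'$ with the same combinatorics is a *$K$-stretch* of $\Omega$ if $\tau_{T'}=K\tau_T$ and $\sigma_{E'}=K\sigma_E$ for all triangles $T$ and interior edges $E$. Primes denote corresponding objects of $\Omega'$. A *stretch path* is a path $\rho_t$ of $e^t$-stretches of $\rho$.

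The *triangular distance* on $\Omega$ is
$$d(x,y)=\inf\sum_{i=1}^N d_{T_i}(y_{i-1},y_i),$$
where the infimum runs over *chains* $x=y_0,\dots,y_N=y$ with $y_{i-1},y_i\in T_i$. This is the path metric of [CDPW], because straight segments are Hilbert geodesics.

**The stretch map** [CDPW, §6.1]. The *cevian* from $p_k$ is the line joining $p_k$ to $l_{k-1}\cap l_{k+1}$. Let $t_k$ be the intersection of the cevians from $p_{k-1}$ and $p_{k+1}$. Let $r_k$ be the point where the line through $t_k$ and $l_{k-1}\cap l_{k+1}$ meets side $k$. The map $\psi:T\to T'$ is prescribed by two rules.

- **(i)** On the *central triangle* $t_1t_2t_3$, the point $\psi(q)$ is determined by the equations $C(l_i',t_k',\psi(q),l_j')=C(l_i,t_k,q,l_j)^K$.
- **(ii)** The *rigid piece* $p_{k-1}t_kp_{k+1}$ is swept out by the segments from points $q\in[t_k,r_k]$ to $p_{k-1}$ and to $p_{k+1}$. On each such segment, multiply the $d_T$-distance from $q$ by $K$. Then apply the projective map taking $(F_{k-1},l_k,F_{k+1})$ to $(F'_{k-1},l'_k,F'_{k+1})$.

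**Theorem A.** *Let $K\ge1$ and let $\Omega'$ be a $K$-stretch of $\Omega$. Rules (i) and (ii) define a homeomorphism $\psi:\Omega\to\Omega'$. Its Lipschitz constant is exactly $K$, both as a map $(T,d_T)\to(T',d_{T'})$ for each triangle and for the triangular distances. In the surface case it is equivariant and descends to the surface with the same Lipschitz constant.*

*Moreover, each $\psi|_T$ extends to a $K$-Lipschitz homeomorphism $T^{\rm ext}\to T'^{\,\rm ext}$.*

With $K=e^t$, the first paragraph is the main theorem of [CDPW]. We prove Theorem A in Sections 3 and 4. The length estimates are stated and proved in Section 5.

## 3. One triangle

### Coordinates

Put $\lambda=e^{\tau/3}$. The forms $l_k$ are independent, since concurrent lines give triple ratio $-1$. The three numbers $l_{k-1}(p_k)/l_{k+1}(p_k)$ have product $\lambda^3$. So we can rescale the $l_k$, uniquely up to a common factor, to make each of these numbers equal to $\lambda$. In the coordinates $x_k=l_k(x)$,
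$$p_1=[0:1:\lambda],\qquad p_2=[\lambda:0:1],\qquad p_3=[1:\lambda:0].$$
The outer triangle is the projectivization of $\mathbb R^3_{>0}$. Birkhoff's formula for its Hilbert metric [LN, §2] reads
$$d_T(x,y)=\log\frac{\max_k y_k/x_k}{\min_k y_k/x_k}.\tag{1}$$

Put
$$a_k=\lambda x_{k-1},\qquad b_k=\lambda^{-1}x_{k+1},$$
and call the coordinates $(a_k,b_k,x_k)$ the *$k$-th frame*. Formula (1) has the same form in each frame. In the $k$-th frame, the cevians from $p_{k-1}$ and $p_{k+1}$ are $b_k=x_k$ and $a_k=x_k$, and
$$p_{k-1}=[0:1:1],\quad p_{k+1}=[1:0:1],\quad t_k=[1:1:1],\quad r_k=[1:1:2].\tag{2}$$
Hence
$$T=\{x\in T^{\rm ext}: x_k\le a_k+b_k\text{ for all }k\},\tag{3}$$
and side $k$ is given by $x_k=a_k+b_k$.

We use the same construction for $T'$, with $\lambda'=\lambda^K$. By (2), the projective map in rule (ii) is the identity in the $k$-th frames.

### The formula

For $a,b,z>0$ write $m=\min(a,b)$ and $M=\max(a,b)$. Define a continuous map $\Psi:\mathbb R^3_{>0}\to\mathbb R^3_{>0}$ by
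$$\boxed{\ \Psi(x)_k=f(a_k,b_k,x_k),\qquad f(a,b,z)=\begin{cases}z^K,& z\le M,\\ M^K+(z-M)\,m^{K-1},& z\ge M.\end{cases}\ }\tag{4}$$
It is homogeneous of degree $K$, so it induces a map $\Psi:T^{\rm ext}\to T'^{\,\rm ext}$.

**Lemma 1.** *For $K\ge 1$ we have $d_{T'}(\Psi x,\Psi y)\le K\,d_T(x,y)$ on $T^{\rm ext}$.*

*Proof.* The first branch of $f$ is nondecreasing. The partial derivatives of the second branch in $m$, $M$ and $z$ are
$$(K-1)(z-M)\,m^{K-2},\qquad KM^{K-1}-m^{K-1},\qquad m^{K-1},$$
and all are nonnegative. The branches agree at $z=M$, and $m,M$ are nondecreasing in $a,b$. So $\Psi$ preserves the coordinatewise order. Therefore
$$\alpha x\le y\le\beta x\quad\Longrightarrow\quad \alpha^K\Psi(x)\le\Psi(y)\le\beta^K\Psi(x).$$
Take $\alpha=\min_k y_k/x_k$ and $\beta=\max_k y_k/x_k$, and apply (1). ∎

This is the only estimate needed for Theorem A. It remains to recognize the map and to glue.

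**Lemma 2.** *The map $\Psi:T^{\rm ext}\to T'^{\,\rm ext}$ is a homeomorphism. It takes $T$ onto $T'$ and side $k$ onto side $k$. On $T$ it is the map prescribed by rules (i) and (ii).*

*Proof.* The outer triangle is covered by the sets
$$Z=\{x_k\le\max(a_k,b_k)\text{ for all }k\},\qquad R_k=\{x_k\ge\max(a_k,b_k)\}\quad(k=1,2,3).$$
On $Z$ we have
$$\Psi(x)=(x_1^K,x_2^K,x_3^K).\tag{5}$$
On $R_k$ we have $x_{k-1}\le\lambda^{-1}x_k=b_{k-1}$ and $x_{k+1}\le\lambda x_k=a_{k+1}$, so $\Psi(x)_{k\pm1}=x_{k\pm1}^K$. Since $\lambda'=\lambda^K$, the restriction of $\Psi$ to $R_k$ reads, in the $k$-th frames,
$$(a,\ b,\ M+cm)\longmapsto(a^K,\ b^K,\ M^K+cm^K),\qquad c\ge0.\tag{6}$$

Formulas (5) and (6) hold for every $K>0$. They take $Z$ to $Z'$ and $R_k$ to $R_k'$, and they are inverted by replacing $(\lambda,K)$ with $(\lambda^K,1/K)$ in (4). So $\Psi$ is a homeomorphism. Since $a+b=M+m$, (3) says that $T$ is the union of $Z$ and the parts $c\le1$ of the $R_k$, and that side $k$ is the part $c=1$ of $R_k$. These conditions are preserved by $\Psi$ and its inverse.

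*Rule (ii).* By (2), the $k$-th rigid piece is the part $c\le1$ of $R_k$. In the $k$-th frame, the segment from $[1:1:1+c]\in[t_k,r_k]$ to $p_{k-1}$ consists of the points
$$q_s=[s:1:1+cs],\qquad 0<s\le1.$$
Since $s\le\frac{1+cs}{1+c}\le1$, formula (1) gives $d_T(q_1,q_s)=-\log s$. So rule (ii) sends $q_s$ to $[s^K:1:1+cs^K]$, as does (6). For the segments towards $p_{k+1}$, exchange $a$ and $b$.

*Rule (i).* The cevians are the lines $x_{k+1}/x_k=\lambda$. These three ratios have product $1$, so the central triangle is the set where they are all $\le\lambda$ or all $\ge\lambda$. There, either $x_k\le a_k$ for all $k$, or $x_k\le b_k$ for all $k$. Hence the central triangle lies in $Z$. The map (5) sends $t_k$ to $t_k'$ and raises every cross ratio $C(l_i,\cdot,\cdot,l_j)$ to the power $K$, which is rule (i).

Any point outside the central triangle has $x_k/x_{k-1}\ge\lambda\ge x_{k+1}/x_k$ for some $k$, so it lies in $R_k$. Thus the two rules cover all of $T$. ∎

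## 4. Gluing

On $T^{\rm ext}$ define
$$u_k(x)=\log\frac{\lambda x_{k+1}}{x_{k-1}}=\tau+\log\frac{b_k}{a_k}=\log C(l_{k-1},x,p_k,l_{k+1}).$$
From the first expression and (1),
$$u_1+u_2+u_3=\tau,\qquad d_T(x,y)=\max_k|u_k(x)-u_k(y)|.\tag{7}$$

On side $k$ we have $x_k=a_k+b_k$. So for two points $x,y$ of that side, $y_k/x_k$ lies between the other two ratios in (1). Hence $u_k$ is an isometry from side $k$ onto $\mathbb R$. If that side is the edge $E$, we denote this coordinate by $u_{T,E}$.

Suppose $E$ separates the triangle $T$ of $(F_1,F_2,F_3)$ from the triangle $U$ of $(F_3,F_4,F_1)$. Then $C(l_1,x,p_2,l_3)\,C(l_3,x,p_4,l_1)=e^{\sigma_E}$, that is,
$$u_{T,E}+u_{U,E}=\sigma_E\quad\text{on }E.\tag{8}$$
In particular $d_T=d_U$ on $E$.

The next lemma is needed only for the sharpness of the constant $K$ and in Section 5.

**Lemma 3.** *Let $T,U$ be any two triangles. To compute $d(x,y)$ for $x\in T$ and $y\in U$, it suffices to use chains whose triangles form the geodesic from $T$ to $U$ in the dual tree. In particular $d=d_T$ on $T$.*

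*Proof.* Add steps of length zero so that $T_1=T$ and $T_N=U$. Consecutive triangles share a point, so they are equal or adjacent. If $T_i=T_{i+1}$, merge the two steps. If $T_{i-1}=T_{i+1}\ne T_i$, both ends of step $i$ lie on the common edge, so we may replace $T_i$ by $T_{i-1}$ and merge. These moves do not increase the sum, and they end with a path that does not backtrack. ∎

**Proof of Theorem A.** By Lemmas 1 and 2, on each triangle $\psi$ is well defined and is the restriction of a $K$-Lipschitz homeomorphism of outer triangles.

By (6) and $\tau_{T'}=K\tau_T$, we have
$$u_{T',E'}\circ\psi=K\,u_{T,E}\quad\text{on each side }E\text{ of }T.\tag{9}$$
Since $\sigma_{E'}=K\sigma_E$, equations (8) and (9) show that the maps of two adjacent triangles agree on their common edge. So do their inverses. The tilings are locally finite, so we obtain a homeomorphism $\psi:\Omega\to\Omega'$.

This map takes chains to chains and multiplies the length of each step by at most $K$. Hence it is $K$-Lipschitz for the triangular distances. By (9) and Lemma 3, it multiplies distances along edges by exactly $K$, so the constant is sharp, even locally.

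Our coordinates are projectively natural, and (4) commutes with cyclic relabelling. So in the surface case $\psi$ is equivariant. The distance on the surface is the infimum of $d$ over lifts and agrees locally with $d$. The induced map therefore also has Lipschitz constant $K$. ∎

## 5. The length estimates

For $\gamma\in\Gamma\setminus\{1\}$, let $L^{\mathbf T}_\rho(\gamma)$ and $L^{\mathbf H}_\rho(\gamma)$ be its translation lengths on $\Omega_\rho$ for the triangular distance and for the Hilbert metric of $\Omega_\rho$. Let $(T_i)_{i\in\mathbb Z}$ be its axis in the dual tree, with $\gamma T_i=T_{i+n}$ and $n>0$. Put $E_i=T_i\cap T_{i+1}$ and
$$\Lambda_\rho(\gamma)=\sum_{i=1}^n(\sigma_{E_i}-\tau_{T_i}).$$

Write $\tau^+=\max(\tau,0)$. For an edge $E=T\cap U$ put
$$w_E=\sigma_E-\tau_T^+-\tau_U^+.$$
This is the logarithm of the shear invariant of [CDPW]. The structure $\rho$ is *$\mathbf T$-shifting* if all $w_E$ are positive.

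In that case, form a metric graph from the dual tree by giving each edge $E$ length $w_E$ and replacing each vertex $T$ by a 3-cycle with sides of length $|\tau_T|$. The axis of $\gamma$ lifts to an invariant geodesic of this graph, which uses one side of each 3-cycle it meets. So the translation length of $\gamma$ on the graph is
$$L^{\mathbf G}_\rho(\gamma)=\sum_{i=1}^n\big(w_{E_i}+|\tau_{T_i}|\big)=\Lambda_\rho(\gamma),\tag{10}$$
where the last equality uses $|\tau|-2\tau^+=-\tau$.

**Theorem B.** *For every $\rho$ and every $\gamma\ne1$,*
$$|\Lambda_\rho(\gamma)|\le L^{\mathbf T}_\rho(\gamma)\le L^{\mathbf H}_\rho(\gamma).$$
*If $\rho$ is $\mathbf T$-shifting, then*
$$L^{\mathbf G}_\rho(\gamma)\le L^{\mathbf T}_\rho(\gamma)\le L^{\mathbf G}_\rho(\gamma)+n\log4.$$

**Lemma 4.** *Let $x$ lie on side $i$ and $y$ on side $j\ne i$ of a triangle $T$.*

*(a) We have $d_T(x,y)\ge|u_i(x)+u_j(y)-\tau|$.*

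*(b) If $u_i(x)=u_j(y)=\tau^+$, then $d_T(x,y)\le|\tau|+\log4$.*

*Proof.* By symmetry take $i=1$ and $j=2$.

(a) On side $k$ we have $e^{u_{k+1}}=a_k/x_k<1$ and $e^{u_{k-1}}=x_k/b_k>1$. Hence $u_3(y)<0<u_3(x)$. Put $\delta=u_1(x)+u_2(y)-\tau$. By (7),
$$u_2(y)-u_2(x)=\delta+u_3(x)>\delta,\qquad u_1(y)-u_1(x)=-\delta-u_3(y)>-\delta,$$
and both left sides are at most $d_T(x,y)$.

(b) On side $1$ we have $e^{u_3}=1+a_1/b_1=1+e^{\tau-u_1}$. So
$$(u_1,u_2,u_3)(x)=(\tau^+,\ \tau-\tau^+-\varepsilon,\ \varepsilon),\qquad 0<\varepsilon\le\log2.$$
The coordinates of $y$ are a cyclic permutation of these. All of them lie in $[\tau-\tau^+-\varepsilon,\ \tau^++\varepsilon]$, an interval of length $|\tau|+2\varepsilon$. Apply (7). ∎

**Proof of Theorem B.** Fix $x\in E_0$ and $j\ge1$, and put $N=jn$. By Lemma 3, $d(x,\gamma^jx)$ is computed by chains $y_0,\dots,y_N$ with $y_i\in E_i$. For such a chain, Lemma 4(a) gives
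$$\sum_{i=1}^N d_{T_i}(y_{i-1},y_i)\ \ge\ \Big|\sum_{i=1}^N\big(u_{T_i,E_{i-1}}(y_{i-1})+u_{T_i,E_i}(y_i)-\tau_{T_i}\big)\Big|.$$
By equivariance, $u_{T_1,E_0}(y_0)=u_{T_{N+1},E_N}(y_N)$. So by (8) the $u$-terms pair up to give $\sigma_{E_1}+\dots+\sigma_{E_N}$, and the right side equals $j|\Lambda_\rho(\gamma)|$. For any $y\in\Omega_\rho$ we therefore have
$$j|\Lambda_\rho(\gamma)|\le d(x,\gamma^jx)\le 2d(x,y)+j\,d(y,\gamma y).$$
Dividing by $j$ and letting $j\to\infty$ gives $|\Lambda_\rho(\gamma)|\le L^{\mathbf T}_\rho(\gamma)$.

Hilbert metrics are additive along straight segments and decrease when the domain grows. Cutting a segment at the edges and using $\Omega_\rho\subset T^{\rm ext}$ shows that $d$ is at most the Hilbert metric of $\Omega_\rho$. Thus $L^{\mathbf T}_\rho\le L^{\mathbf H}_\rho$.

Now let $\rho$ be $\mathbf T$-shifting. The lower bound follows from (10). For the upper bound, mark on each side $E$ of each triangle $T$ the point where $u_{T,E}=\tau_T^+$. By (8), the two marked points of $E$ are at distance $w_E$. By Lemma 4(b), two marked points of $T$ are at distance at most $|\tau_T|+\log4$. Following the marked points along one period of the axis joins a point to its $\gamma$-translate by a chain of length at most $L^{\mathbf G}_\rho(\gamma)+n\log4$. ∎

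For $\mathbf X=\mathbf H,\mathbf G$, the *entropy* is the growth rate of conjugacy classes,
$$h^{\mathbf X}_\rho=\limsup_{R\to\infty}\frac1R\log\#\{[\gamma]:L^{\mathbf X}_\rho(\gamma)\le R\}.$$

**Corollary.** *Let $\rho$ be $\mathbf T$-shifting, let $w=\min_E w_E>0$, and let $\rho_t$ be a stretch path starting at $\rho$. For all $t\ge0$ and $\gamma\ne1$,*
$$1\le\frac{e^{-t}L^{\mathbf T}_{\rho_t}(\gamma)}{L^{\mathbf G}_\rho(\gamma)}\le1+\frac{\log4}{w}\,e^{-t},\qquad L^{\mathbf H}_{\rho_t}(\gamma)\ge e^tL^{\mathbf G}_\rho(\gamma),\qquad h^{\mathbf H}_{\rho_t}\le e^{-t}h^{\mathbf G}_\rho.$$

*Proof.* Stretching multiplies every $w_E$ and $\tau_T$ by $e^t$. So $\rho_t$ is $\mathbf T$-shifting and $L^{\mathbf G}_{\rho_t}=e^tL^{\mathbf G}_\rho$. Also $L^{\mathbf G}_\rho(\gamma)\ge nw$. Theorem B for $\rho_t$ gives the first two assertions, and the third follows from the second. ∎

The corollary contains Theorems 1.3 and 1.4 and Corollary 1.5 of [CDPW], including their uniformity in $\gamma$.
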